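\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mL}{\mathbb L}
\newcommand{\mT}{\mathbb T}
\newcommand{\mJ}{\mathbb J}
\newcommand{\A}{\mathcal A}
\newcommand{\calL}{\mathscr L}
\newcommand{\Sch}{\mathscr S}
\newcommand{\Tr}{\mathtt{Tr}_0}
\newcommand{\g}{\gamma}
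\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The trace space and linear right inverses]{On the exact trace space and the existence of linear right inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which initial values are attained by functions with mixed time-space smoothness. The result holds for arbitrary finite families of compatible Banach spaces and for all Muckenhoupt weights, and it comes with a necessary and sufficient condition for the trace to exist. In particular, it identifies the range of the trace embedding of Agresti, Lindemulder and Veraar. In their setting we also characterize when the trace has a bounded linear right inverse. Apart from a degenerate case, this requires the two integrability exponents in time to be equal, and it forces the interpolation scale to be generated locally by a sectorial operator.
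\end{abstract}

\maketitle

\section{Introduction}

Solutions of parabolic evolution equations, including Volterra equations and stochastic equations, often have fractional smoothness in time with values in one Banach space $X_0$, and are integrable with values in a second space $X_1$. They then belong to an intersection
\begin{equation}\label{eq:inter}
\A^{s,p}(\R_+,w;X_0)\cap L^p(\R_+,w;X_1),
\end{equation}
where $w$ is a weight and $\A^{s,p}$ is a Bessel potential, Sobolev--Slobodetskii or Triebel--Lizorkin space. To pose an initial value problem in this class, one has to know which values $\Tr u=u(0)$ occur.

Agresti, Lindemulder and Veraar \cite[Theorem 1.2]{ALV} proved the following for every interpolation couple $(X_0,X_1)$. If $w(t)=|t|^\g$ with $\g\in(-1,p-1)$ and $s>\frac{1+\g}p$, then $\Tr$ maps \eqref{eq:inter} boundedly into $(X_0,X_1)_{1-\frac{1+\g}{sp},p}$. They observe that this target can be too large. Their Problem 1.1 asks for the smallest target, and notes that a right inverse of $\Tr$ would prove minimality. We split this into two questions.

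\begin{problem}\label{pro}\
\begin{enumerate}[{\rm(1)}]
\item For which weights does the trace exist, and what is its range?
\item When does it have a bounded linear right inverse?
\end{enumerate}
\end{problem}

For derivatives of integer order, the range is described by the trace method of interpolation (see \cite{LP} and \cite[Section 1.8]{Tr78}). First order versions for weighted rearrangement invariant spaces and for Morrey spaces are in \cite{CK} and \cite{SS}. For fractional order, the results of \cite{DB,MS,Za} were unified by Meyries and Veraar \cite{MV14}. They assume that $X_1$ is built from a sectorial operator on $X_0$, and they obtain a linear right inverse from its resolvent. Time-fractional equations with power weights are treated in \cite{KW}. The closest work on general couples and weights is by Choi, Lee, Seo and Woo \cite{CLSW}. They prove trace and extension theorems for $A_p$-weights and derivatives of order at most one. For the Caputo derivative of order $s<1$ they assume that $w(0,\lambda t)\lesssim\lambda^{sp-\e}w(0,t)$ for some $\e>0$ and all $\lambda\ge1$, $t>0$.

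Our first result answers Problem \ref{pro}(1) for all $s>0$ and all $w\in A_p$. Here $K$ is the $K$-functional of $(X_0,X_1)$.

\begin{theorem}\label{thm:A}
Let $(X_0,X_1)$ be an interpolation couple of Banach spaces. Let $p\in(1,\infty)$, $q\in[1,\infty]$, $s>0$, $w\in A_p$ and $\A^{s,p}\in\{H^{s,p},W^{s,p},F^s_{p,q}\}$. Set
\[
\beta_n=\big(2^{nsp}\,w(0,2^{-n})\big)^{-\frac1{p-1}},\qquad \sigma_n=\sum_{m\ge n}\beta_m,\qquad n\in\N_0 .
\]
\begin{enumerate}[{\rm(1)}]
\item If $\sigma_0<\infty$, then $\Tr$ maps \eqref{eq:inter} boundedly \emph{onto} the space of all $x\in X_0$ for which
\[
\Big(\sigma_0^{1-p}\|x\|_{X_0}^p+\sum_{n\ge0}\frac{\beta_n}{\sigma_n^{p}}\,K(2^{-ns},x)^p\Big)^{1/p}<\infty,
\]
and it has a continuous right inverse. For $w(t)=|t|^\g$ this space is $X_0\cap(X_0,X_1)_{1-\frac{1+\g}{sp},p}$.
\item If $\sigma_0=\infty$ and $X_0\cap X_1\ne\{0\}$, then the norm of \eqref{eq:inter} does not control $\|u(0)\|_{X_0+X_1}$, even for smooth $u$.
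\end{enumerate}
\end{theorem}

Theorem \ref{thm:A} covers limiting cases that the growth condition of \cite{CLSW} excludes (Example \ref{ex:log}). It is a special case of Theorem \ref{thm:general}, which describes the joint range of $(u(0),\dots,u^{(m)}(0))$ on an intersection of any finite number of spaces. Each of these spaces may have its own smoothness, integrability and $A_\infty$-weight.

The right inverse in Theorem \ref{thm:A} need not be linear. Our second result answers both parts of Problem \ref{pro} in the full setting of \cite[Theorem 4.2]{ALV}. Write
\[
Y=X_0\cap X_1,\qquad Z_{\eta,r}=X_0\cap(X_0,X_1)_{\eta,r}.
\]
We say that the couple satisfies $(\mathrm L_\theta)$ if there are a constant $C$ and linear operators $V_t:Z_{\theta,\infty}\to Y$, $t\in(0,1]$, such that
\begin{equation}\tag{$\mathrm L_\theta$}
\|x-V_tx\|_{X_0}+t\|V_tx\|_Y\le Ct^\theta\|x\|_{Z_{\theta,\infty}},\qquad x\in Z_{\theta,\infty}.
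\end{equation}

\begin{theorem}\label{thm:B}
Let $(X_0,X_1)$ be an interpolation couple of Banach spaces, $I\in\{\R_+,\R\}$ and $k\in\N_0$. For $i\in\{0,1\}$ let $p_i\in(1,\infty)$, $q_i\in[1,\infty]$, $\g_i>-1$ and $s_i\in\R$. Set $\delta_i=s_i-k-\frac{1+\g_i}{p_i}$ and assume that $\delta_0>0>\delta_1$. Let
\begin{gather}
\theta=\frac{\delta_0}{\delta_0-\delta_1},\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\label{eq:theta}\\
\mF=F^{s_0}_{p_0,q_0}(I,w_{\g_0};X_0)\cap F^{s_1}_{p_1,q_1}(I,w_{\g_1};X_1).\notag
\end{gather}
\begin{enumerate}[{\rm(1)}]
\item $\Tr^k:\mF\to Z_{\theta,p}$ is bounded and surjective, and it has a continuous right inverse.
\item If $Y$ is closed in $X_0$, then $\Tr^k$ has a bounded linear right inverse. Otherwise it has one if and only if $p_0=p_1$ and $(\mathrm L_\theta)$ holds.
\item The set of $\eta\in(0,1)$ for which $(\mathrm L_\eta)$ holds is open. If $(\mathrm L_\theta)$ holds and $\omega\in(0,\pi)$, then for all small $\e>0$ there is an invertible sectorial operator of angle at most $\omega$ on $Z_{\theta-\e,p}$ whose domain is $Z_{\theta+\e,p}$.
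\end{enumerate}
If $\g_i<p_i-1$, then $F^{s_i}_{p_i,q_i}$ may be replaced by $H^{s_i,p_i}$, or by $W^{s_i,p_i}$ when $s_i\ge0$.
\end{theorem}

Part (2) shows, for instance, that the trace on $W^{1,p_0}(\R_+;L^2(\R^d))\cap L^{p_1}(\R_+;H^{2,2}(\R^d))$ has no bounded linear right inverse when $p_0\neq p_1$. Condition $(\mathrm L_\theta)$ holds if $Y$ is the domain of a sectorial operator on $X_0$. Part (3) is a converse up to reiteration, so an operator as in \cite{MV14} is present whenever a linear right inverse exists. The dependence on $\theta$ is real: in Example \ref{ex:threshold} the trace on $W^{1,p}(\R_+;X_0)\cap L^p(\R_+;X_1)$ has a bounded linear right inverse exactly when $p>2$.

Linear extension operators are known not to exist in certain endpoint trace problems (see \cite{Pe79} and, more recently, \cite{Ch}). Theorem \ref{thm:B} involves no endpoint. To our knowledge its parts (2) and (3) are new even for $s_0=1$, $s_1=0$ and no weights. We do not treat homogeneous spaces or the general memory kernels of \cite{CLSW}, and we characterize linear right inverses explicitly only for two spaces with power weights.

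Several of our tools have known sources. The reduction to sequences adapts the trace argument of Frazier and Jawerth \cite{FJ} and uses one-sided local means as in Rychkov \cite{Ry}. The passage from sequences to the $K$-functional is a limiting equivalence theorem; compare \cite{OG} for slowly varying weights. Lemma \ref{lem:scale} is of the type behind Levy's theorem \cite{Le} that real interpolation spaces contain $\ell^p$, and we combine it with the diagonal averaging argument of \cite[Proposition 1.c.8]{LT}. The openness in Theorem \ref{thm:B}(3) is in the spirit of Shneiberg's theorem \cite{Sh}. The construction of the sectorial operator uses a cancellation familiar from the commutator estimates of \cite{JRW}.

\medskip
Overview:
\begin{itemize}
\item Section \ref{sec:prel} recalls the facts on interpolation and weighted spaces that we use.
\item Section \ref{sec:general} determines the trace space of a finite intersection.
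\item Section \ref{sec:ident} expresses it by real interpolation and proves Theorems \ref{thm:A} and \ref{thm:B}(1).
\item Section \ref{sec:linear} treats linear right inverses and completes the proof of Theorem \ref{thm:B}.
\item Section \ref{sec:appl} contains consequences for initial value problems.
\end{itemize}

\subsubsection*{Notation}
All Banach spaces are complex. Intersections carry the maximum of the norms. We write $\N_0=\{0,1,\dots\}$, $\R_+=(0,\infty)$, $p'=p/(p-1)$, $w_\g(t)=|t|^\g$ and $w(a,b)=\int_a^bw$. For a function $\phi$ on $\R$ we put $\phi_{(n)}=2^n\phi(2^n\cdot)$. The bracket $\la u,\phi\ra$ is the action of a distribution on a test function. Sequences are indexed by $\N_0$ unless stated otherwise. References to \cite{ALV} follow the numbering of its arXiv version.

\section{Preliminaries}\label{sec:prel}

\subsection{Real interpolation}
For an interpolation couple $(E_0,E_1)$ and $t>0$ let
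\[
K(t,x)=\inf_{x=x_0+x_1}\big(\|x_0\|_{E_0}+t\|x_1\|_{E_1}\big),\qquad J(t,x)=\max\{\|x\|_{E_0},t\|x\|_{E_1}\}.
\]
We use the discrete mean method of Lions and Peetre \cite[Chapter II]{LP}, together with Peetre's equivalence theorem \cite{Pe63}; see also \cite[Sections 1.5--1.7]{Tr78}.

\begin{lemma}\label{lem:mean}
Let $\delta_0>0>\delta_1$, and let either $p_0,p_1\in[1,\infty)$ or $p_0=p_1=\infty$. Define $\theta,p$ by \eqref{eq:theta}. Then $(E_0,E_1)_{\theta,p}$ consists of the sums $x=\sum_{n\in\Z}x_n$ with $x_n\in E_0\cap E_1$ and
$\sum_{i=0}^1\|(2^{n\delta_i}x_n)\|_{\ell^{p_i}(\Z;E_i)}<\infty$.
The infimum of this expression over all representations of $x$ is an equivalent norm.
\end{lemma}

The first identity in the next lemma is also known; see \cite{Ma}.

\begin{lemma}\label{lem:Z}
With the parameters of Lemma \ref{lem:mean} one has $Z_{\theta,p}=(X_0,Y)_{\theta,p}$. This space consists of the sums $x=\sum_{n\ge0}x_n$ with $x_n\in Y$ and
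\begin{equation}\label{eq:Lnorm}
\|(2^{n\delta_0}x_n)\|_{\ell^{p_0}(X_0)}+\|(2^{n\delta_1}x_n)\|_{\ell^{p_1}(Y)}<\infty,
\end{equation}
and the infimum of \eqref{eq:Lnorm} is an equivalent norm.
\end{lemma}

\begin{proof}
If $x\in X_0$ and $x=a+y$ with $a\in X_0$, $y\in X_1$, then $y\in Y$ and $\|y\|_{X_0}\le\|x\|_{X_0}+\|a\|_{X_0}$. Hence, for $t\le1$,
\[
K(t,x;X_0,X_1)\le K(t,x;X_0,Y)\le2K(t,x;X_0,X_1)+t\|x\|_{X_0}.
\]
For $t\ge1$ we have $K(t,x;X_0,Y)=\|x\|_{X_0}\geq K(t,x;X_0,X_1)$. This proves the identity. Now apply Lemma \ref{lem:mean} to $(X_0,Y)$. Since $\delta_1<0$, the terms with $n<0$ are absolutely summable in $Y$, and their sum can be added to $x_0$.
\end{proof}

\subsection{Weighted function spaces}
Let $A_r$ be the Muckenhoupt class on $\R$ and $A_\infty=\bigcup_{r>1}A_r$. If $w\in A_r$ with $r\in(1,\infty)$, then the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^r(\R,w)$. Moreover, there is $\kappa>0$ such that for all bounded intervals $I_1\subseteq I_2$,
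\begin{equation}\label{eq:doubling}
\Big(\frac{|I_1|}{|I_2|}\Big)^r\lesssim\frac{w(I_1)}{w(I_2)}\lesssim\Big(\frac{|I_1|}{|I_2|}\Big)^\kappa .
\end{equation}
The constants depend only on $r$ and the $A_r$-characteristic of $w$ (see \cite[Chapter 9]{Gr}).

Fix $\varphi\in\Sch(\R)$ with $0\le\wh\varphi\le1$, $\wh\varphi=1$ on $[-1,1]$ and $\wh\varphi(\xi)=0$ for $|\xi|\ge\frac32$. Let $S_0$ be the Fourier multiplier with symbol $\wh\varphi$. For $j\ge1$ let $S_j$ have symbol $\wh\varphi(2^{-j}\cdot)-\wh\varphi(2^{-j+1}\cdot)$. For a Banach space $X$, $s\in\R$, $p\in(1,\infty)$, $q\in[1,\infty]$ and $w\in A_\infty$, the Banach space $F^s_{p,q}(\R,w;X)\hookrightarrow\Sch'(\R;X)$ is defined by the norm
\[
\|u\|_{F^s_{p,q}(\R,w;X)}=\big\|(2^{js}S_ju)_{j\ge0}\big\|_{L^p(\R,w;\ell^q(X))}.
\]

\begin{definition}
A Banach space $\A$ of $X$-valued distributions on $\R$ is \emph{of class $(s,p,w)$} if
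\[
F^s_{p,1}(\R,w;X)\hookrightarrow\A\hookrightarrow F^s_{p,\infty}(\R,w;X).
\]
We write $\A(\R)=\A$, and $\A(\R_+)$ for the space of restrictions to $\R_+$ with the quotient norm.
\end{definition}

Every $F^s_{p,q}(\R,w;X)$ is of class $(s,p,w)$. If $w\in A_p$, then so are the Bessel potential space $H^{s,p}(\R,w;X)$ and, for $s\ge0$, the space $W^{s,p}(\R,w;X)$ (see \cite[Propositions 3.11 and 3.12]{MV12}). The latter is the Sobolev space for $s\in\N_0$ and is $F^s_{p,p}$ otherwise. In particular $L^p(\R,w;X)$ is of class $(0,p,w)$. All spaces on $\R_+$ are understood as spaces of restrictions.

We also need Peetre's maximal inequality. If $\rho>0$ and $f\in\Sch'(\R;X)$ has Fourier support in $[-2^{j+1},2^{j+1}]$, then
\begin{equation}\label{eq:peetre}
\|f(y)\|_X\lesssim_\rho(1+2^j|y-t|)^{1/\rho}\big(\mathcal M(\|f\|_X^\rho)(t)\big)^{1/\rho},\qquad y,t\in\R.
\end{equation}
For scalar Schwartz functions this is \cite[Theorem 1.3.1]{Tr83} after a dilation. For general $f$, apply a functional, multiply by $h(\delta\,\cdot)$ and let $\delta\downarrow0$. Here $h\in\Sch(\R)$ has compact Fourier support and $|h|\le h(0)=1$.

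\section{The trace space of a finite intersection}\label{sec:general}

Let $X_0,\dots,X_N$ be Banach spaces that embed continuously into a common Hausdorff topological vector space. Put $\Delta=\bigcap_iX_i$ and $\Sigma=\sum_iX_i$. Let $s_i\in\R$, $p_i\in(1,\infty)$ and $w_i\in A_{r_i}$ with $r_i\in(1,\infty)$. Let $\A_i$ be an $X_i$-valued space of class $(s_i,p_i,w_i)$. For $I\in\{\R_+,\R\}$ set
\[
\mF=\bigcap_{i=0}^N\A_i(I),\qquad \alpha^k_{i,n}=2^{n(s_i-k)}\,w_i(0,2^{-n})^{1/p_i},\qquad k,n\in\N_0 .
\]
Let $\mL_k$ be the Banach space of sequences $x=(x_n)$ in $\Delta$ with
\[
\|x\|_{\mL_k}=\sum_{i=0}^N\|(\alpha^k_{i,n}x_n)_n\|_{\ell^{p_i}(X_i)}<\infty.
\]
The condition for the existence of the $k$-th trace will be
\begin{equation}\tag{$\mathrm C_k$}
\sum_{n\ge0}\ \min_{0\le i\le N}(\alpha^k_{i,n})^{-p_i'}<\infty .
\end{equation}
Note that $(\mathrm C_m)$ implies $(\mathrm C_k)$ for $k\le m$. Suppose that $(\mathrm C_k)$ holds, and split $\N_0$ according to the index $i$ at which the minimum is attained. H\"older's inequality then gives $\sum_n\|x_n\|_\Sigma\lesssim\|x\|_{\mL_k}$. Thus
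\[
Q:\mL_k\to\Sigma,\qquad Qx=\sum_{n\ge0}x_n,
\]
is bounded. We let $\mT_k=Q(\mL_k)$, with the quotient norm.

Fix an integer $L>\max_i(|s_i|+r_i/p_i)$. Fix $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$ and $\int t^l\zeta(t)\,dt=0$ for $1\le l<L$. We define
\begin{equation}\label{eq:deftrace}
\Tr^ku=\lim_{n\to\infty}\la\partial_t^ku,\zeta_{(n)}\ra\quad\text{in }\Sigma,\qquad \Tr=\Tr^0,
\end{equation}
whenever the limit exists. If $u\in C^k([0,1];\Sigma)$, then $\Tr^ku=u^{(k)}(0)$.

\begin{theorem}\label{thm:general}
Let $m\in\N_0$.
\begin{enumerate}[{\rm(1)}]
\item If $(\mathrm C_m)$ holds, then \eqref{eq:deftrace} exists for all $u\in\mF$ and $k\le m$, and
\[
(\Tr^0,\dots,\Tr^m):\mF\to\mT_0\times\dots\times\mT_m
\]
is bounded and surjective. It has a continuous right inverse.
\item If $(\mathrm C_m)$ holds, then $\Tr^m:\mF\to\mT_m$ has a bounded linear right inverse if and only if $Q:\mL_m\to\mT_m$ has one.
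\item If $(\mathrm C_m)$ fails and $\Delta\ne\{0\}$, then there is no constant $C$ such that $\|u^{(m)}(0)\|_\Sigma\le C\|u\|_\mF$ for all $u\in\Sch(\R;\Delta)$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas about a single space. In both, $X$ is a Banach space, $s\in\R$, $p\in(1,\infty)$, $w\in A_r$ and $W_n=w(0,2^{-n})$.

\begin{lemma}\label{lem:analysis}
Let $L>|s|+r/p$ be an integer and let $\phi\in C_c^\infty(0,1)$ satisfy $\int t^l\phi(t)\,dt=0$ for $0\le l<L$. Then
\[
\big\|\big(2^{ns}W_n^{1/p}\la u,\phi_{(n)}\ra\big)_{n\ge0}\big\|_{\ell^p(X)}\lesssim\|u\|_{F^s_{p,\infty}(I,w;X)}.
\]
The bound for the term $n=0$ holds without the moment conditions.
\end{lemma}

\begin{proof}
The left-hand side depends only on $u|_{\R_+}$, so we may take $I=\R$. Put
\[
g=\sup_j2^{js}\|S_ju\|_X,\qquad \rho=p/r,\qquad G=(\mathcal Mg^\rho)^{1/\rho}.
\]
Then $\|G\|_{L^p(w)}\lesssim\|g\|_{L^p(w)}=\|u\|_{F^s_{p,\infty}}$. Fix $n$ and $t\in(0,2^{-n})$. By \eqref{eq:peetre}, for each $\chi\in\Sch(\R)$,
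\begin{equation}\label{eq:chi}
\|\chi_{(j)}*S_ju(y)\|_X\lesssim_\chi(1+2^{j-n})^{1/\rho}\,2^{-js}G(t),\qquad y\in(0,2^{-n}).
\end{equation}

Let $j\le n$. The moment conditions give $\phi=\Phi^{(L)}$ with $\Phi\in C_c^\infty(0,1)$. Choose $\chi$ with $\wh\chi(\xi)=(i\xi)^L$ for $|\xi|\le2$, so that $(S_ju)^{(L)}=2^{jL}\chi_{(j)}*S_ju$. Integration by parts and \eqref{eq:chi} yield
\[
\|\la S_ju,\phi_{(n)}\ra\|_X\lesssim2^{(j-n)L}\,2^{-js}G(t).
\]
For $j=n$ this follows directly from \eqref{eq:peetre}, without moment conditions.

Let $j>n$. Choose $\chi$ with $\wh\chi(\xi)=(i\xi)^{-L}$ for $\frac12\le|\xi|\le2$, so that $S_ju=2^{-jL}(\chi_{(j)}*S_ju)^{(L)}$. Moving the derivatives to $\phi_{(n)}$ gives
\[
\|\la S_ju,\phi_{(n)}\ra\|_X\lesssim2^{(n-j)(L-1/\rho)}\,2^{-js}G(t).
\]

Since $L>|s|+1/\rho$, summation over $j$ gives $2^{ns}\|\la u,\phi_{(n)}\ra\|_X\lesssim G(t)$. Raise this to the power $p$, integrate against $w$ over $(2^{-n-1},2^{-n})$ and sum over $n$. The claim follows because $w(2^{-n-1},2^{-n})\eqsim W_n$ by \eqref{eq:doubling}.
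\end{proof}

\begin{lemma}\label{lem:synthesis}
Let $\psi\in\Sch(\R)$ have Fourier support in $[\frac34,1]$. For every finitely supported sequence $(x_n)$ in $X$,
\[
\Big\|\sum_{n\ge0}\psi(2^n\cdot)x_n\Big\|_{F^s_{p,1}(\R,w;X)}\lesssim\big\|(2^{ns}W_n^{1/p}x_n)_{n\ge0}\big\|_{\ell^p(X)}.
\]
\end{lemma}

\begin{proof}
The support condition gives $S_j[\psi(2^n\cdot)]=\delta_{jn}\psi(2^n\cdot)$. With $c_n=2^{ns}\|x_n\|_X$, the left-hand side therefore equals $\|\sum_nc_n|\psi(2^n\cdot)|\|_{L^p(w)}$. Fix $M>r/p$. For $l\in\Z$, the set $\{2^{-l-1}<|t|\le2^{-l}\}$ has $w$-measure $\lesssim W_l$, and on it $|\psi(2^nt)|\lesssim2^{-M(n-l)_+}$. By \eqref{eq:doubling},
\[
W_l^{1/p}\sum_{n\ge0}2^{-M(n-l)_+}c_n\lesssim\sum_{n\ge0}2^{-\e|n-l|}\,W_n^{1/p}c_n,\qquad \e=\min\{\kappa/p,\,M-r/p\}.
\]
Take the $\ell^p(\Z)$-norm in $l$ and use Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
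\textit{Step 1. From functions to sequences.}
The function $\phi=\zeta_{(1)}-\zeta\in C_c^\infty(0,1)$ has vanishing moments of order less than $L$, and so does each of its derivatives. For $u\in\mF$ define $D_ku=(d_n)$ by $d_0=\la\partial_t^ku,\zeta\ra$ and
\[
d_{n+1}=\la\partial_t^ku,\zeta_{(n+1)}-\zeta_{(n)}\ra=(-2^n)^k\la u,(\phi^{(k)})_{(n)}\ra,\qquad n\ge0 .
\]
Each $d_n$ lies in $\Delta$. Apply Lemma \ref{lem:analysis} for each $i$ and use $\alpha^k_{i,n+1}\lesssim\alpha^k_{i,n}$. This shows that $D_k:\mF\to\mL_k$ is bounded. Under $(\mathrm C_k)$ the limit \eqref{eq:deftrace} therefore exists, and
\begin{equation}\label{eq:fact1}
\Tr^k=QD_k .
\end{equation}

\textit{Step 2. From sequences to functions.}
The monomials are linearly independent on $(\frac34,1)$. Hence there are $\psi_0,\dots,\psi_m$ as in Lemma \ref{lem:synthesis} with $\psi_k^{(j)}(0)=\delta_{jk}$ for $j,k\le m$. By that lemma,
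\[
E_kx=\sum_{n\ge0}2^{-nk}\psi_k(2^n\cdot)x_n\Big|_I
\]
defines a bounded operator $E_k:\mL_k\to\mF$. If $x$ is finitely supported, then $(E_kx)^{(j)}(0)=\delta_{jk}\sum_nx_n$. Such sequences are dense in $\mL_k$. Under $(\mathrm C_m)$ we obtain
\begin{equation}\label{eq:fact2}
\Tr^jE_k=\delta_{jk}\,Q,\qquad j,k\le m .
\end{equation}

\textit{Step 3. Proof of (1) and (2).}
Boundedness follows from \eqref{eq:fact1} and surjectivity from \eqref{eq:fact2}. By the Bartle--Graves theorem \cite[Proposition 1.19]{BL}, every bounded linear surjection between Banach spaces has a continuous right inverse. If $R$ is a bounded linear right inverse of $Q$, then $E_mR$ is one of $\Tr^m$. If $R$ is one of $\Tr^m$, then $D_mR$ is one of $Q$.

\textit{Step 4. Proof of (3).}
Let $c_n=\min_i(\alpha^m_{i,n})^{-p_i'}$ and $\Lambda_M=\sum_{n\le M}c_n$, so that $\Lambda_M\to\infty$. For each $i$ we have $(\alpha^m_{i,n}c_n)^{p_i}\le c_n$. Fix $y\in\Delta\setminus\{0\}$ and put $u_M=E_m(c_0y,\dots,c_My,0,\dots)$. Then $u_M^{(m)}(0)=\Lambda_My$, whereas $\|u_M\|_\mF\lesssim\sum_i\Lambda_M^{1/p_i}=o(\Lambda_M)$.
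\end{proof}

\begin{remark}\label{rem:general}\
\begin{enumerate}[(i)]
\item The trace does not depend on $\zeta$. For a second choice $\tilde\zeta$, Lemma \ref{lem:analysis} shows that $(\la\partial_t^ku,(\zeta-\tilde\zeta)_{(n)}\ra)_n$ lies in $\mL_k$, so this sequence tends to zero in $\Sigma$.
\item For power weights our trace is the one of \cite[Lemma 4.1]{ALV}. That operator is the unique extension of the classical trace which is continuous for the norms of $F^\sigma_{p,1}$ with $k+\frac{1+\g}p<\sigma<s$. Ours has this property by the case $N=0$ of the theorem.
\item By \eqref{eq:fact1} and \eqref{eq:fact2}, $\inf\{\|u\|_\mF:\Tr^ku=x\}\eqsim\|x\|_{\mT_k}$. For the spaces $F$, $H$ and $W$, the constants do not change when the weights are translated. Replacing $w_i(0,2^{-n})$ by $w_i(t,t+2^{-n})$ therefore gives the range of the trace at any time $t\ge0$, with constants independent of $t$.
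\end{enumerate}
\end{remark}

\section{Identification by real interpolation}\label{sec:ident}

From now on $N=1$.

\subsection{General weights}

\begin{theorem}\label{thm:K}
Let $p_0=p_1=p$, $w_0=w_1=w\in A_\infty$, $s_1<s_0$ and $s_1\le k$. Set
\[
t_n=2^{-n(s_0-s_1)},\qquad \beta_n=(\alpha^k_{0,n})^{-p'},\qquad \sigma_n=\sum_{m\ge n}\beta_m .
\]
Then $(\mathrm C_k)$ holds if and only if $\sigma_0<\infty$. In that case $\mT_k$ consists of the $x\in X_0$ for which the right-hand side of
\begin{equation}\label{eq:K}
\|x\|_{\mT_k}^p\eqsim\sigma_0^{1-p}\|x\|_{X_0}^p+\sum_{n\ge0}\frac{\beta_n}{\sigma_n^p}K(t_n,x)^p
\end{equation}
is finite. The constants depend on $w$ only through those in \eqref{eq:doubling}.
\end{theorem}

\begin{proof}
The first claim holds because $\alpha^k_{1,n}=t_n\alpha^k_{0,n}\le\alpha^k_{0,n}$. Assume that $\sigma_0<\infty$. Let $\|\cdot\|_\beta$ be the norm of $\ell^p$ with respect to the measure $(\beta_n)$. Since $(\alpha_{0,n}^k)^p=\beta_n^{1-p}$,
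\begin{equation}\label{eq:f}
\|(x_n)\|_{\mL_k}\eqsim\|f\|_\beta,\qquad\text{where } f_n=J(t_n,x_n)/\beta_n .
\end{equation}
We use the Hardy--Copson inequalities $\|Hf\|_\beta\le p'\|f\|_\beta$ and $\|H^*f\|_\beta\le p\|f\|_\beta$ for
\[
(Hf)_n=\frac1{\sigma_n}\sum_{m\ge n}\beta_mf_m,\qquad (H^*f)_n=\sum_{m\le n}\frac{\beta_m}{\sigma_m}f_m .
\]
The first is a case of Doob's inequality for the partitions $\{0\},\dots,\{n-1\},\{n,n+1,\dots\}$. The second follows by duality.

\textit{Step 1. The estimate $\gtrsim$.}
Let $x=Q(x_n)$ with $(x_n)\in\mL_k$. By H\"older's inequality, $\|x\|_{X_0}\le\sum_n\beta_nf_n\le\sigma_0^{1/p'}\|f\|_\beta$. This bounds the first term in \eqref{eq:K}. Moreover,
\[
\frac{K(t_n,x)}{\sigma_n}\le(Hf)_n+\frac{t_n}{\beta_n}\sum_{m<n}\|x_m\|_{X_1}.
\]
The $p$-th power of the $\|\cdot\|_\beta$-norm of the last term is $\sum_n(\alpha^k_{1,n}\sum_{m<n}\|x_m\|_{X_1})^p$. By \eqref{eq:doubling} and $s_1\le k$ we have $\alpha^k_{1,n}\lesssim2^{-\kappa(n-m)/p}\alpha^k_{1,m}$ for $m<n$. Young's inequality bounds this sum by a multiple of $\|(x_n)\|^p_{\mL_k}$.

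\textit{Step 2. The estimate $\lesssim$.}
Let $x\in X_0$, and suppose that $g_n=K(t_n,x)/\sigma_n$ satisfies $\|g\|_\beta<\infty$. Choose $y_n\in X_0\cap X_1$ with
\[
\|x-y_n\|_{X_0}+t_n\|y_n\|_{X_1}\le2\sigma_ng_n.
\]
Define
\[
z_n=\sigma_n\sum_{m<n}\frac{\beta_m}{\sigma_m\sigma_{m+1}}\,y_m,\qquad x_n=z_{n+1}-z_n=\frac{\beta_n}{\sigma_n}(y_n-z_n).
\]
The coefficients of the $y_m$ in $z_n$ add up to $1-\sigma_n/\sigma_0$. We have $t_n\le t_m$ for $m<n$. We also have $\sigma_m\lesssim\sigma_{m+1}$, because $\beta_m\le2^{(s_0-k)p'}\beta_{m+1}$. Therefore
\begin{equation}\label{eq:zn}
\|x-z_n\|_{X_0}+t_n\|z_n\|_{X_1}\lesssim\sigma_nh_n,\qquad h_n:=\sigma_0^{-1}\|x\|_{X_0}+(H^*g)_n .
\end{equation}
It follows that $f_n=J(t_n,y_n-z_n)/\sigma_n\lesssim g_n+h_n$. By \eqref{eq:f} and the bound for $H^*$,
\[
\|(x_n)\|_{\mL_k}\lesssim\sigma_0^{-1/p'}\|x\|_{X_0}+\|g\|_\beta .
\]
Finally, $(h_n)$ is nondecreasing, so $\sigma_nh_n\le\sigma_n^{1/p'}\|h\|_\beta\to0$. By \eqref{eq:zn}, $z_n\to x$ in $X_0$. Since $z_0=0$, this means that $Q(x_n)=x$.
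\end{proof}

\begin{example}[The critical smoothness]\label{ex:log}
Let $s\in(0,1)$, $\lambda\in\R$ and $w(t)=|t|^{sp-1}\log^\lambda(e+1/|t|)$. Then $w\in A_p$ and $\beta_n\eqsim(1+n)^{-\lambda/(p-1)}$. If $X_0\cap X_1\neq\{0\}$, the trace on \eqref{eq:inter} thus exists if and only if $\lambda>p-1$. Its range is then given by
\[
\|x\|_{X_0}^p+\sum_{n\ge0}(1+n)^{\lambda-p}K(2^{-ns},x)^p<\infty .
\]
\end{example}

\subsection{Power weights}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Here $\alpha^k_{i,n}\eqsim2^{n\delta_i}$, so $(\mathrm C_k)$ holds. Since $\delta_1<\delta_0$,
\[
\|(2^{n\delta_1}x_n)\|_{\ell^{p_1}(X_0)}\lesssim\|(2^{n\delta_0}x_n)\|_{\ell^{p_0}(X_0)}.
\]
Hence \eqref{eq:Lnorm} is an equivalent norm on $\mL_k$, and $\mT_k=Z_{\theta,p}$ by Lemma \ref{lem:Z}. Now apply Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine Theorems \ref{thm:general} and \ref{thm:K} with $s_0=s$ and $s_1=k=0$. For $w=w_\g$ one has $\sigma_0<\infty$ exactly when $s>\frac{1+\g}p$, and then Theorem \ref{thm:B}(1) identifies the range.
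\end{proof}

We can now say exactly when the target space of \cite{ALV} is optimal.

\begin{corollary}
In Theorem \ref{thm:B}, the range of $\Tr^k$ is all of $(X_0,X_1)_{\theta,p}$ if and only if $\|y\|_{X_0}\lesssim\|y\|_{X_1}$ for all $y\in Y$.
\end{corollary}

\begin{proof}
If the inequality holds, then $(X_0,X_1)_{\theta,p}=(X_0,Y)_{\theta,p}$ by Lemma \ref{lem:mean}. Conversely, suppose that $(X_0,X_1)_{\theta,p}\subseteq X_0$. The closed graph theorem gives $\|y\|_{X_0}\lesssim\|y\|_{X_0}^{1-\theta}\|y\|_{X_1}^\theta$ for $y\in Y$, which implies the inequality.
\end{proof}

Theorem 1.2 of \cite{ALV} also contains two bounds for $u(t)$ at later times. The next result shows that, once their target spaces are intersected with $X_0$, the two bounds together are sharp at every time.

\begin{corollary}
Let $\mF$ be the space \eqref{eq:inter} with $w=w_\g$, $\g\in[0,p-1)$ and $s>\frac{1+\g}p$. Then, uniformly in $t>0$ and $x\in X_0$,
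\[
\inf\{\|u\|_\mF:u(t)=x\}\eqsim\|x\|_{Z_{1-\frac{1+\g}{sp},p}}+t^{\g/p}\|x\|_{Z_{1-\frac1{sp},p}} .
\]
\end{corollary}

\begin{proof}
Use Remark \ref{rem:general}(iii) and Theorem \ref{thm:K} for the weight $w_\g(t+\cdot)$. We have $w_\g(t,t+2^{-n})\eqsim2^{-n(1+\g)}+t^\g2^{-n}$. Thus $\beta_n$ decays geometrically and $\sigma_n\eqsim\beta_n$, uniformly in $t$. The right-hand side of \eqref{eq:K} is then equivalent to
\[
(1+t^\g)\|x\|_{X_0}^p+\sum_{n\ge0}\big(2^{n(sp-1-\g)}+t^\g2^{n(sp-1)}\big)K(2^{-ns},x)^p.
\]
This is the discrete form of the stated norm.
\end{proof}

\section{Linear right inverses}\label{sec:linear}

In this section we work in the setting of Theorem \ref{thm:B}. We write $X=X_0$, and $K$ and $J$ now refer to the couple $(X,Y)$. Put $b=2^{\delta_0-\delta_1}>1$. By the proof of Theorem \ref{thm:B}(1), $\mL_k$ is the space $\mL$ of sequences in $Y$ with norm
\[
\|x\|_\mL=\|(b^{n\theta}x_n)\|_{\ell^{p_0}(X)}+\|(b^{n(\theta-1)}x_n)\|_{\ell^{p_1}(Y)} .
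\]
By Theorem \ref{thm:general}(2), we have to decide when $Q:\mL\to Z_{\theta,p}$ has a bounded linear right inverse.

\subsection{Different integrability exponents}

\begin{lemma}\label{lem:scale}
If $Y$ is not closed in $X$, then for infinitely many $n\in\N_0$ there is $y\in Y\setminus\{0\}$ with $J(b^{-n},y)\le35\,b\,K(b^{-n},y)$.
\end{lemma}

\begin{proof}
For $x\in Y\setminus\{0\}$, the continuous function $\tau\mapsto\tau^{-1/2}K(\tau,x)$ vanishes at $0$ and $\infty$. Let $t(x)$ be a point where it attains its maximum.

Suppose that $t(x)\ge t_0>0$ for all such $x$. With $\tau=t_0/16$ we get $K(\tau,x)\le\frac14\|x\|_X$. So every $x\in Y$ can be written as $x=a+y$ with $a\in Y$, $\|a\|_X\le\frac12\|x\|_X$ and $\|y\|_Y\le\frac1{2\tau}\|x\|_X$. Iteration gives $\|x\|_Y\le\tau^{-1}\|x\|_X$, so $Y$ is closed in $X$. This contradiction shows that $t(x)$ can be arbitrarily small.

Let $t=t(x)\le1$ and normalize $x$ so that $K(t,x)=1$. Then $K(t/100,x)\le\frac1{10}$ and $K(100t,x)\le10$. Hence $x=a'+y'=a''+y''$ with
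\[
\|a'\|_X\le\tfrac15,\qquad t\|y'\|_Y\le20,\qquad\|a''\|_X\le20,\qquad t\|y''\|_Y\le\tfrac15 .
\]
The vector $y=y'-y''=a''-a'=x-a'-y''$ satisfies $J(t,y)\le21$ and $K(t,y)\ge\frac35$. Now choose $n$ with $b^{-n-1}<t\le b^{-n}$.
\end{proof}

\begin{proposition}\label{prop:equal}
Suppose that $Y$ is not closed in $X$ and that $Q:\mL\to Z_{\theta,p}$ has a bounded linear right inverse $R$. Then $p_0=p_1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:scale} there are an infinite set $\mathcal N\subseteq\N_0$ and vectors $y_n\in Y$, $n\in\mathcal N$, with
\[
K(b^{-n},y_n)=b^{-n\theta},\qquad J(b^{-n},y_n)\le35\,b\cdot b^{-n\theta}.
\]
Apply Lemma \ref{lem:Z} with both exponents equal to $p$. For finite sets $\mathcal F\subseteq\mathcal N$ and signs $\epsilon_n$, it gives
\begin{equation}\label{eq:upper}
\Big\|\sum_{n\in\mathcal F}\epsilon_ny_n\Big\|_{Z_{\theta,p}}\lesssim|\mathcal F|^{1/p}.
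\end{equation}

Write $Ry_n=(z_{n,m})_{m\ge0}$. These sequences are bounded in $\mL$, uniformly in $n$. Therefore
\[
K(b^{-n},z_{n,m})\le\min\{\|z_{n,m}\|_X,b^{-n}\|z_{n,m}\|_Y\}\lesssim b^{-n\theta}\min\{b^{(n-m)\theta},b^{(m-n)(1-\theta)}\}.
\]
So there is an integer $l$, independent of $n$, such that the terms with $|m-n|>l$ have sum at most $\frac12b^{-n\theta}$. Since $y_n=\sum_mz_{n,m}$, there is $m(n)$ with $|m(n)-n|\le l$ such that $z_n:=z_{n,m(n)}$ satisfies $K(b^{-n},z_n)\ge b^{-n\theta}/(4l+2)$. Consequently, for some $c>0$ independent of $n$,
\begin{equation}\label{eq:lower}
b^{m(n)\theta}\|z_n\|_X\ge c,\qquad b^{m(n)(\theta-1)}\|z_n\|_Y\ge c .
\end{equation}

Choose $\mathcal F\subseteq\mathcal N$ with $M$ elements whose mutual distances exceed $2l$. The indices $m(n)$, $n\in\mathcal F$, are then distinct. Let $(\epsilon_n)_{n\in\mathcal F}$ be independent random signs. Let $P_\epsilon$ be the contraction on $\mL$ that multiplies coordinate $m(n)$ by $\epsilon_n$ for $n\in\mathcal F$ and annihilates all other coordinates. The sequence
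\[
z=\E\,P_\epsilon R\sum_{n\in\mathcal F}\epsilon_ny_n
\]
has the entry $z_n$ at position $m(n)$ for each $n\in\mathcal F$. By \eqref{eq:lower} and \eqref{eq:upper},
\[
c\,(M^{1/p_0}+M^{1/p_1})\le\|z\|_\mL\lesssim M^{1/p}.
\]
If $p_0\neq p_1$, then $\min\{p_0,p_1\}<p$, and this fails for large $M$.
\end{proof}

\subsection{Extrapolation of right inverses}
For $\eta\in(0,1)$ and $r\in[1,\infty]$ let $\mJ_{\eta,r}$ be the space of sequences in $Y$ with norm
\[
\|x\|_{\mJ_{\eta,r}}=\big\|\big(b^{n\eta}J(b^{-n},x_n)\big)_{n\ge0}\big\|_{\ell^r}.
\]
If $p_0=p_1$, then $\mL=\mJ_{\theta,p}$. By Lemma \ref{lem:Z}, $Q$ maps $\mJ_{\eta,r}$ onto $Z_{\eta,r}$. In the rest of this section $Z_{\eta,r}$ carries the quotient norm. Let $U(x_0,x_1,\dots)=(0,x_0,x_1,\dots)$ and $D=1-U$. The shift $U$ has norm at most $b$ on each $\mJ_{\eta,r}$.

\begin{proposition}\label{prop:extra}
Suppose that $Q:\mJ_{\theta,r_0}\to Z_{\theta,r_0}$ has a bounded linear right inverse for some $r_0\in[1,\infty]$. Then there are $\e_0>0$ and linear operators $\Gamma$ and $R$ such that
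\[
\Gamma:\mJ_{\eta,r}\to\mJ_{\eta,r},\qquad R:Z_{\eta,r}\to\mJ_{\eta,r}
\]
are bounded, uniformly for $|\eta-\theta|\le\e_0$ and $r\in[1,\infty]$, and
\begin{equation}\label{eq:RQ}
QR=1,\qquad RQ=1-D\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. $D$ is an isomorphism from $\mJ_{\eta,r}$ onto $\ker Q$.}
Clearly $D$ is injective and $QD=0$. If $x\in\mJ_{\eta,r}$ and $Qx=0$, put $y_n=\sum_{m\le n}x_m=-\sum_{m>n}x_m$. Estimate the first sum in $Y$ and the second in $X$. Since $0<\eta<1$, Young's inequality gives $\|y\|_{\mJ_{\eta,r}}\lesssim\|x\|_{\mJ_{\eta,r}}$. Moreover $Dy=x$.

\textit{Step 2. An approximate left inverse of $D$ with band structure.}
Let $R_0$ be the given right inverse. By Step 1, $\Lambda=D^{-1}(1-R_0Q)$ is bounded on $\mJ_{\theta,r_0}$ and $\Lambda D=1$. For an operator $T$ on this space, let $T_{mn}y$ be the $m$-th coordinate of the image of the sequence with the single entry $y$ at position $n$. The identity $\Lambda D=1$ gives
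\[
\Lambda_{mn}=\delta_{mn}+\Lambda_{m,n+1},\qquad \Lambda_{m,n+1}=(\Lambda U)_{mn}.
\]
For an integer $M\geq1$ put $\mu(l)=(1-|l|/M)_+$ and $\nu(l)=\mu(l)-\mu(l-1)$. Let $B$ be the band matrix with entries $B_{mn}=\mu(m-n)\Lambda_{mn}$, and let $G=1-BD$. Then
\[
G_{mn}=\delta_{mn}-B_{mn}+B_{m,n+1}=-\nu(m-n)(\Lambda U)_{mn}.
\]
Let $(M_\tau x)_n=e^{in\tau}x_n$ and $\wh\nu(\tau)=\sum_l\nu(l)e^{-il\tau}$. For finitely supported $x$ we have, coordinatewise,
\[
Gx=-\frac1{2\pi}\int_{-\pi}^\pi\wh\nu(\tau)\,M_\tau\Lambda UM_{-\tau}x\,d\tau .
\]
Each $M_\tau$ is an isometry, and $\frac1{2\pi}\int_{-\pi}^\pi|\wh\nu|\le\|\nu\|_{\ell^2}=(2/M)^{1/2}$. Hence $\|Gx\|\le(2/M)^{1/2}\|\Lambda U\|\,\|x\|$ in $\mJ_{\theta,r_0}$. Each coordinate of $Gx$ depends on only finitely many coordinates of $x$, so this estimate extends to all $x$, also when $r_0=\infty$. Fix $M$ such that $\|G\|_{\calL(\mJ_{\theta,r_0})}\le\frac12$.

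\textit{Step 3. The Neumann series.}
Let $T$ be a matrix with $T_{mn}=0$ for $|m-n|>d$. Estimating its diagonals one at a time gives
\[
\|T\|_{\calL(\mJ_{\eta,r})}\le(2d+1)\,b^{d|\eta-\theta|}\,\|T\|_{\calL(\mJ_{\theta,r_0})}.
\]
Choose $\e_0<\min\{\theta,1-\theta\}$ with $b^{M\e_0}\le\sqrt2$. For $|\eta-\theta|\le\e_0$ and all $r$, the matrix $B$ is then uniformly bounded on $\mJ_{\eta,r}$, and $\|G^j\|_{\calL(\mJ_{\eta,r})}\le(2jM+1)2^{-j/2}$. Thus $\Gamma=\sum_{j\ge0}G^jB$ converges in each $\calL(\mJ_{\eta,r})$, with uniform bounds, and $\Gamma D=1$.

By Step 1, $1-D\Gamma$ vanishes on $\ker Q$. So $RQ=1-D\Gamma$ defines a uniformly bounded operator $R:Z_{\eta,r}\to\mJ_{\eta,r}$. From $QD=0$ we get $QR=1$. All these operators are restrictions of those for $(\eta,r)=(\theta-\e_0,\infty)$, so they are consistent.
\end{proof}

\subsection{Construction of a sectorial operator}

\begin{proposition}\label{prop:sect}
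Under the assumption of Proposition \ref{prop:extra}, let $\omega\in(0,\pi)$ and $p\in(1,\infty)$. For all small $\e>0$ there is a densely defined operator $A$ on $Z_{\theta-\e,p}$ with domain $Z_{\theta+\e,p}$ such that $\lambda+A$ is invertible and
\[
\|(\lambda+A)^{-1}\|_{\calL(Z_{\theta-\e,p})}\lesssim\frac1{1+|\lambda|}\qquad\text{whenever $\lambda=0$ or $|\arg\lambda|\le\pi-\omega$.}
\]
\end{proposition}

\begin{proof}
Let $\e\le\e_0$ and write $\mJ_\pm=\mJ_{\theta\pm\e,p}$ and $Z_\pm=Z_{\theta\pm\e,p}$. Scalar sequences act on these sequence spaces by multiplication. The sequence $a_n=b^{2\e n}$ is an isometry from $\mJ_+$ onto $\mJ_-$. Define
\[
A=QaR:Z_+\to Z_-,\qquad c=(\lambda+a)^{-1},\qquad P_\lambda=QcR .
\]
The space $Z_+$ is dense in $Z_-$, since finitely supported sequences are dense in $\mJ_-$. In the rest of the proof the constants do not depend on $\e$ or $\lambda$.

We have $|c_n|\lesssim(|\lambda|+a_n)^{-1}$. Hence $P_\lambda:Z_-\to Z_+$ is bounded and $\|P_\lambda\|_{\calL(Z_-)}\lesssim(1+|\lambda|)^{-1}$. For a scalar sequence $v$ put $(\nabla v)_n=v_{n+1}-v_n$. Summation by parts gives $QvDy=-Q(\nabla v)y$, both for $v=\lambda+a$, $y\in\mJ_+$ and for $v=c$, $y\in\mJ_-$. Together with \eqref{eq:RQ} this yields
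\begin{align*}
(\lambda+A)P_\lambda&=Q(\lambda+a)(1-D\Gamma)cR=1+Q(\nabla a)\Gamma cR&&\text{on }Z_-,\\
P_\lambda(\lambda+A)&=Qc(1-D\Gamma)(\lambda+a)R=1+Q(\lambda\nabla c)\Gamma R+Q(\nabla c)\Gamma aR&&\text{on }Z_+.
\end{align*}
Now $\nabla a=(b^{2\e}-1)a$, and
\[
|(\nabla c)_n|=(b^{2\e}-1)\,a_n|c_n||c_{n+1}|\lesssim\frac{\e}{|\lambda|+a_n}.
\]
So each of the three multipliers
\[
\nabla a:\mJ_+\to\mJ_-,\qquad\lambda\nabla c:\mJ_+\to\mJ_+,\qquad\nabla c:\mJ_-\to\mJ_+
\]
has norm $\lesssim\e$. The operators $c:\mJ_-\to\mJ_+$, $\Gamma:\mJ_\pm\to\mJ_\pm$ and $R:Z_\pm\to\mJ_\pm$ are uniformly bounded. For small $\e$, both products above therefore differ from the identity by at most $\frac12$ in norm. It follows that $\lambda+A:Z_+\to Z_-$ is bijective and that $\|(\lambda+A)^{-1}\|_{\calL(Z_-)}\le2\|P_\lambda\|_{\calL(Z_-)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2) and (3)]
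\textit{Step 1. $(\mathrm L_\eta)$ holds if and only if $Q:\mJ_{\eta,\infty}\to Z_{\eta,\infty}$ has a bounded linear right inverse.}
Given $(V_t)$, put $(Rx)_0=V_1x$ and $(Rx)_n=V_{b^{-n}}x-V_{b^{-n+1}}x$ for $n\ge1$. Then $J(b^{-n},(Rx)_n)\lesssim b^{-n\eta}\|x\|_{Z_{\eta,\infty}}$ and $QRx=x$. Conversely, given $R$, put $V_tx=\sum_{m\le n}(Rx)_m$ for $b^{-n-1}<t\le b^{-n}$. Summing two geometric series gives $(\mathrm L_\eta)$.

\textit{Step 2. Proof of (2).}
If $Y$ is closed in $X$, then $Z_{\theta,p}=Y$ with equivalent norms, and $x\mapsto(x,0,0,\dots)$ is a right inverse of $Q$. Suppose that $Y$ is not closed. By Proposition \ref{prop:equal} we may assume that $p_0=p_1$, so that $\mL=\mJ_{\theta,p}$. By Proposition \ref{prop:extra}, $Q$ has a bounded linear right inverse on $Z_{\theta,p}$ if and only if it has one on $Z_{\theta,\infty}$. By Step 1 this is equivalent to $(\mathrm L_\theta)$.

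\textit{Step 3. Proof of (3).}
Openness follows from Step 1 and Proposition \ref{prop:extra}. The operator is given by Proposition \ref{prop:sect}.

Finally, the proofs of (1)--(3) used only the class of the two spaces in the intersection. This gives the last assertion of the theorem.
\end{proof}

\subsection{Examples}

\begin{remark}\
\begin{enumerate}[(i)]
\item Suppose that there are linear maps $V_t$ with $\|x-V_tx\|_X+t\|V_tx\|_Y\lesssim K(t,x)$ for $t\le1$, as for the quasi-linearizable couples of \cite[Section 1.8.4]{Tr78}. Then $(\mathrm L_\theta)$ holds for all $\theta$. If $Y$ is the domain of a sectorial operator $A$ on $X$, one can take $V_t=(1+tA)^{-1}$. If $X$ and $Y$ are isomorphic to Hilbert spaces, one can take the minimizer of $\|x-y\|_X^2+t^2\|y\|_Y^2$ for Hilbertian norms.
\item The Triebel--Lizorkin part of \cite[Theorem 1.1]{MV14} gives a linear right inverse for $\g\in(-1,p-1)$. The authors leave open whether surjectivity persists for $\g\ge p-1$. It does, by Theorem \ref{thm:B}(1). Their result with $\g=0$ and a suitable $s$ shows that their couple satisfies $(\mathrm L_\theta)$ for all $\theta$. So the right inverse can be chosen linear for all $\g>-1$.
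\end{enumerate}
\end{remark}

The next two examples use Pitt's theorem \cite[Proposition 2.c.3]{LT}: every bounded operator from $\ell^u$ to $\ell^v$ is compact if $1\le v<u<\infty$.

\begin{example}[No linear right inverse for any parameters]
Let $X_0=\ell^{v_0}$ and $X_1=\ell^{v_1}$ with $1\le v_1<v_0<\infty$. Then $Z_{\theta,\infty}$ contains $\ell^u$, where $\frac1u=\frac{1-\theta}{v_0}+\frac\theta{v_1}$. If $(\mathrm L_\theta)$ held, the compact operators $V_t:\ell^u\to\ell^{v_1}$ would converge in $\calL(\ell^u,\ell^{v_0})$ to the inclusion map, which is not compact. Thus $(\mathrm L_\theta)$ fails for every $\theta$.
\end{example}

\begin{example}[Dependence on $\theta$]\label{ex:threshold}
Let $\pi:\ell^1\to\ell^2$ be a bounded linear surjection. Let $X=X_0=\ell^2\oplus_\infty\ell^\infty(\N_0;\ell^1)$, with elements $x=(h,(a_m))$. Let
\[
Y=X_1=\Big\{x\in X:\ \sup_m2^m\|a_m\|_{\ell^1}<\infty,\ \ h=\sum_m2^{m/2}\pi a_m\Big\},
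\]
with norm $\max\{\|h\|_{\ell^2},\sup_m2^m\|a_m\|_{\ell^1}\}$. This space is not closed in $X$. We claim that $(\mathrm L_\theta)$ holds if and only if $\theta>\frac12$.

Let $\theta\le\frac12$. Given $h\in\ell^2$, choose $\tilde h\in\ell^1$ with $\pi\tilde h=h$ and $\|\tilde h\|\lesssim\|h\|$. Approximate $(h,0)$ by the element of $Y$ whose only nonzero $a_m$ is $a_n=2^{-n/2}\tilde h$. This gives $K(2^{-n},(h,0))\lesssim2^{-n/2}\|h\|$, so $\ell^2\oplus\{0\}\hookrightarrow Z_{\theta,\infty}$. If $(\mathrm L_\theta)$ held, the first component of $h\mapsto V_t(h,0)$ would factor through $\ell^1$ and hence be compact. It would also converge in norm to the identity of $\ell^2$, which is impossible.

Let $\theta>\frac12$ and let $x\in Z_{\theta,\infty}$ have norm one. Then $\|a_m\|\le K(2^{-m},x)\lesssim2^{-m\theta}$. For $\frac12<\eta<\theta$, both sides of the relation $h=\sum_m2^{m/2}\pi a_m$ are continuous on $Z_{\eta,1}$. Since $Y$ is dense in $Z_{\eta,1}$, the relation holds for $x$. For $2^{-n-1}<t\le2^{-n}$ put
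\[
V_tx=\Big(h,\Big(a_0,\dots,a_{n-1},\sum_{m\ge n}2^{(m-n)/2}a_m,0,0,\dots\Big)\Big).
\]
Then $V_tx\in Y$, $\|x-V_tx\|_X\lesssim2^{-n\theta}$ and $\|V_tx\|_Y\lesssim2^{n(1-\theta)}$. This proves the claim.

In particular, the trace on $W^{1,p}(\R_+;X_0)\cap L^p(\R_+;X_1)$ has a bounded linear right inverse if and only if $p>2$.
\end{example}

\section{Applications to evolution equations}\label{sec:appl}

Let $\mF$ be as in Theorem \ref{thm:B} with $k=0$. Let $\mathbb G$ be a Banach space and $\mathcal B\in\calL(\mF,\mathbb G)$. For example, $\mathcal B$ may be a nonautonomous parabolic operator or a Volterra operator. Consider the problem
\begin{equation}\label{eq:ivp}
\mathcal Bu=f,\qquad\Tr u=x .
\end{equation}

\begin{corollary}\label{cor:ivp}
Suppose that for $x=0$ and every $f\in\mathbb G$, problem \eqref{eq:ivp} has a unique solution in $\mF$.
\begin{enumerate}[{\rm(1)}]
\item For $f\in\mathbb G$, problem \eqref{eq:ivp} has a solution $u\in\mF$ if and only if $x\in Z_{\theta,p}$. In that case $\|u\|_\mF\eqsim\|f\|_{\mathbb G}+\|x\|_{Z_{\theta,p}}$.
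\item If $X_0\cap X_1$ is not closed in $X_0$, then $p_0=p_1$. Moreover, for small $\e>0$, the space $Z_{\theta+\e,p}$ is the domain of the generator of an analytic semigroup on $Z_{\theta-\e,p}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:B}(1) and the assumption, $(\mathcal B,\Tr):\mF\to\mathbb G\times Z_{\theta,p}$ is a bounded bijection, and hence an isomorphism. This proves (1). The solution operator for $f=0$ is a bounded linear right inverse of $\Tr$. So (2) follows from Theorem \ref{thm:B}(2) and (3) with $\omega<\pi/2$.
\end{proof}

\begin{example}[The variational setting]
Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple with $V$ reflexive and $V\ne V^*$. Then $V$ is dense in $V^*$ and not closed. For $r\in(1,\infty)$, the space
\[
W^{1,r'}(\R_+;V^*)\cap L^r(\R_+;V)
\]
is the natural one for monotone equations such as the parabolic $r$-Laplace equation. Here $\delta_0=\frac1r=-\delta_1$, so the trace space is $(V^*,V)_{\frac12,2}$ for every $r$. If $r\ne2$, the initial values cannot be lifted to this space by any bounded linear operator. Likewise, the class $W^{1,4/3}(\R_+;V^*)\cap L^2(\R_+;V)$, whose exponents are those of Leray solutions in three dimensions, has trace space $(V^*,V)_{\frac13,\frac32}$ and admits no bounded linear lifting. By Corollary \ref{cor:ivp}, in neither case is there a bounded linear operator $\mathcal B$ for which \eqref{eq:ivp} with $x=0$ is uniquely solvable for all $f$.
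\end{example}

\end{document}
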